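\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\geqslant 0}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Fat points with geometric multiplicity series]{Fat points whose arc spaces have\\ geometric multiplicity series}
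\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fat point of multiplicity $m$, let $\mu_h$ be the multiplicity of the truncation of its arc space at order $h$.
Ait El Manssour and Pogudin proved that $\mu_h=m^{h+1}$ for fat points on a line and for double points, and asked when this formula holds in general.
We prove it for a class of monomial ideals in any number of variables, which contains all concave staircases in the plane and the ideals of all chordal graphs.
We also prove it for every fat point in the plane cut out by powers of linear forms, and we classify the plane monomial ideals with three generators that satisfy it.
For an arbitrary lattice-convex staircase in the plane, the formula holds for $h=1$ but can fail for $h=4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

We work over a field $k$ of characteristic zero.
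Let $\bx=(x_1,\ldots,x_n)$, and let $I\subset k[\bx]$ define a fat point, that is, $\sqrt I=\langle \bx\rangle$.
Put $A:=k[\bx]/I$ and $m:=\dim_k A$.
The arc space of this point is defined by the ideal $I^{(\infty)}$ generated by all derivatives of elements of $I$ in the ring of differential polynomials $k[\bx^{(\infty)}]$.
We study the numbers
\[
\mu_h(I):=\dim_k k[\bx^{(\le h)}]\big/\bigl(I^{(\infty)}\cap k[\bx^{(\le h)}]\bigr),
\]
where $\bx^{(\le h)}$ stands for the derivatives of order at most $h$.
We call $I$ \emph{geometric} if
\begin{equation}\label{eq:main}
\sum_{h\ge 0}\mu_h(I)\,t^h=\frac{m}{1-mt}.
\end{equation}
The main theorem of Ait El Manssour and Pogudin~\cite{AP1} says that $\langle x^m\rangle\subset k[x]$ is geometric.
We prove~\eqref{eq:main} for the following ideals, among others:
\begin{itemize}
\item $\langle y^{b_0},xy^{b_1},\ldots,x^{r}y^{b_r},x^{r+1}\rangle$ for every concave sequence $b_0\ge\ldots\ge b_r\ge1$;
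\item $\langle \ell_1^{m_1},\ldots,\ell_s^{m_s}\rangle\subset k[x,y]$ for arbitrary linear forms $\ell_i$, not all proportional;
\item $\langle x_1\rangle^{m_1}+\langle x_1,x_2\rangle^{m_2}+\ldots+\langle x_1,\ldots,x_n\rangle^{m_n}$;
\item $I_\Gamma:=\langle x_1^2,\ldots,x_n^2\rangle+\langle x_ix_j\mid ij\text{ is an edge of }\Gamma\rangle$ for every chordal graph $\Gamma$.
\end{itemize}
The first family suggests that~\eqref{eq:main} should hold whenever the standard monomials of a plane monomial ideal are the lattice points of a convex polygon.
We show that this is true for the coefficient of $t$ and false for the coefficient of $t^4$.

\subsection{Motivations and related results}

\begin{itemize}
\item In \emph{differential algebra}, the growth rate of $\mu_h$ was proposed in~\cite{AP1} as a notion of multiplicity for solutions of differential equations.
The computations in~\cite[Section~5]{AP1} produced six fat points that appeared to be geometric and seven that are not, and Question~5.3 there asks for conditions under which~\eqref{eq:main} holds.
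(We use the numbering of the arXiv version.)
The same authors later proved~\eqref{eq:main} for $\langle x_1,\ldots,x_n\rangle^2$ in~\cite{AP2}, which is the strongest extension known to us in the literature.
Our results contain both theorems and account for all thirteen examples.

\item In \emph{representation theory}, a space of dimension $m^{h+1}$ is attached to $A$ by the fusion product of Feigin and Loktev~\cite{FL}.
As noted in~\cite{AP1}, the formula for $\langle x^m\rangle$ can be deduced from~\cite{FF}.
The fusion products corresponding to powers of the maximal ideal were described in~\cite{FJKLM}, and we do not regard that special case as new.

\item In \emph{toric geometry}, Dumanski, E.~Feigin, Makedonskyi, and Makhlin~\cite{DFMM} studied reduced arc rings of lattice polytopes.
For a family of polytopes built inductively from convex functions, they proved that the graded components are free over symmetric polynomials.
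Our class of monomial ideals is built in a similar way, and a related freeness property is necessary for~\eqref{eq:main}.
That property is a Cohen--Macaulay condition on generalized power sums, of the kind considered in~\cite{BCES}.
\end{itemize}

\subsection{Overview of the proof}

Evaluating an arc at $N=h+1$ points gives the \emph{upper bound} $\mu_h\le m^N$.
This is the idea behind the fusion product and its global version~\cite{FL,DF}, and it parallels the deformation used in~\cite{AP1}.

For the \emph{lower bound} we use the functional model of Feigin and Stoyanovsky~\cite{FS}, in which the dual space consists of polynomials vanishing on certain diagonals.
To each proper $N$-coloring of a hypergraph we attach such a polynomial, built from a graph polynomial as in~\cite{AT}, whose leading monomial determines the coloring.
The rule for the exponents was suggested by the lex game~\cite{FRR}.
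A determinant computation then carries the formula from initial ideals to ideals that are not monomial.

The \emph{counterexample} starts from a small lattice triangle for which the freeness property fails.
The triangle is not a staircase, but we show that two distant vertices allow a convex staircase to simulate it.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} introduces the classes of ideals we need.
The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.
Section~\ref{sec:open} compares them with the experiments of~\cite{AP1} and lists what remains open.

\section{Preliminaries}\label{sec:prelim}

The numbers $\mu_h(I)$ depend only on the algebra $A$ and do not change under field extension, so we assume that $k$ is algebraically closed.
We write $a_-:=\max(-a,0)$.

\begin{definition}[Staircases]
The \emph{staircase} of a monomial ideal $I$ is the finite set $S=\{\alpha\in\NN^n\mid \bx^\alpha\notin I\}$.
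A subset of a lattice is \emph{convex} if it contains every lattice point of its convex hull.
A function on an interval of integers is \emph{concave} if its successive differences do not increase.
\end{definition}

\begin{definition}[Towers]\label{def:tower}
For a staircase $S$ and $\alpha\in S$, put
\[
c_j(\alpha):=\max\{a\mid(\alpha_1,\ldots,\alpha_{j-1},a,0,\ldots,0)\in S\},\qquad r_j(\alpha):=c_j(\alpha)-\alpha_j .
\]
We call $S$ a \emph{tower} if every $c_j$ has the form $\varphi\circ\rho$, where
\begin{itemize}
\item $\rho$ is either $r_i$ for some $i<j$, or a function $1-\sum_{i\in C}\alpha_i$ with $C\subset\{1,\ldots,j-1\}$ that is nonnegative on $S$ (the set $C$ may be empty);
\item $\varphi\colon\{0,\ldots,\rho(0)\}\to\NN$ is nondecreasing and concave.
\end{itemize}
\end{definition}

\begin{example}\label{ex:towers}
The following staircases are towers.
\begin{enumerate}
\item A plane staircase whose column heights form a concave sequence. Here $c_2$ is a nondecreasing concave function of $r_1$.
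\item The staircase of $\sum_j\langle x_1,\ldots,x_j\rangle^{m_j}$. We may assume $m_1\le\ldots\le m_n$, and then $c_j=r_{j-1}+m_j-m_{j-1}$.
\item The set $\{\alpha\mid\sum w_j\alpha_j\le r\}$, where the $w_j$ are positive integers and $w_j\mid w_{j-1}$. Here $c_j$ equals $(w_{j-1}/w_j)r_{j-1}$ plus a constant.
\item The staircase of $I_\Gamma$ for a chordal graph $\Gamma$. Number the vertices so that the earlier neighbors of each vertex $j$ form a clique $C$. Then $c_j=1-\sum_{i\in C}\alpha_i$.
\end{enumerate}
\end{example}

\begin{definition}[Concave type]\label{def:concave}
Let $x,y$ act on $k[X,Y]$ as partial derivatives.
For a homogeneous $I\subset k[x,y]$, let $L=L_0\oplus\ldots\oplus L_r$ be the space of polynomials annihilated by $I$, with $L_r\ne0$.
We say that $I$ is \emph{of concave type} if there are forms $g_0,\ldots,g_r$ such that $L_j$ consists of all forms of degree $j$ divisible by $g_j$, and the multiplicity of each linear form in $g_j$ is a convex function of $j$.
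In this case $\zeta(j):=\dim L_j-1=j-\deg g_j$ is concave.
\end{definition}

\begin{example}\label{ex:power}
Let $I=\langle\ell_1^{m_1},\ldots,\ell_s^{m_s}\rangle$, where $s\ge2$ and the $\ell_i$ are pairwise nonproportional.
Let $\ell_i^\perp$ be a nonzero linear form annihilated by $\ell_i$.
Then $I$ is of concave type with $g_j=\prod_i(\ell_i^\perp)^{\max(0,\,j-m_i+1)}$.
\end{example}

\begin{definition}[Diagonal weight]
Let $\fd$ be the kernel of the multiplication map $A\otimes A\to A$.
We put $\wt(I):=\sum_{j\ge1}\dim\fd^j$.
\end{definition}

\section{Main results}\label{sec:main}

Our first result contains \cite[Theorem~3.1]{AP1} as the case $n=1$.

\begin{theorem}\label{thm:tower}
If the staircase of a monomial ideal $I\subset k[x_1,\ldots,x_n]$ is a tower, then $\mu_h(I)=m^{h+1}$ for every $h\ge0$.
\end{theorem}

For ideals that are not monomial, a single finite computation can settle all orders $h$ at once.

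\begin{theorem}\label{thm:deform}
Let $I_0$ be the initial ideal of $I$ for some monomial ordering.
If $I_0$ is geometric and $\wt(I)\le\wt(I_0)$, then $I$ is geometric.
\end{theorem}

\begin{theorem}\label{thm:nonmonomial}
The following ideals are geometric:
\begin{enumerate}
\item every ideal of concave type, and in particular every zero-dimensional ideal of $k[x,y]$ generated by powers of linear forms;
\item every $I$ such that the maximal ideal $\mathfrak m$ of $A$ satisfies $\dim\mathfrak m^2\le1$.
\end{enumerate}
\end{theorem}

For two families the answer to \cite[Question~5.3]{AP1} is complete.

\begin{theorem}\label{thm:iff}
\begin{enumerate}
\item[]
\item For $0<p<a$ and $0<q<b$, the ideal $\langle x^a,y^b,x^py^q\rangle$ is geometric if and only if $p=a-1$ or $q=b-1$.
\item Let $\Gamma$ have no induced odd cycle of length at least five (for example, let $\Gamma$ be perfect). Then $I_\Gamma$ is geometric if and only if $\Gamma$ is chordal.
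\end{enumerate}
In both families, the remaining ideals have $\mu_1<m^2$.
\end{theorem}

A plane staircase with concave column heights is convex, but the converse fails because of rounding: the heights $3,2,1,1$ give a convex staircase.
The last result shows that the difference matters.

\begin{theorem}\label{thm:convex}
\begin{enumerate}
\item[]
\item Every monomial ideal in $k[x,y]$ with a convex staircase has $\mu_1=m^2$.
\item Some monomial ideal in $k[x,y]$ with a convex staircase has $\mu_4<m^5$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

Throughout, $N=h+1$ and $R=k[\bz]=k[z_1,\ldots,z_N]$.
We will repeatedly use the fact that a free $R$-module of finite rank is the intersection of its localizations at the primes of height one.

\subsection{Key technical tool: interpolation algebras}

Let $\bx_{[c]}$ be the image of $\bx$ in the $c$-th factor of $A^{\otimes N}$.
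Write the polynomial of degree less than $N$ that takes the value $\bx_{[c]}$ at each $z_c$ in Newton's form:
\[
\xi(t)=\sum_{j<N}\xi_j\,(t-z_1)\cdots(t-z_j).
\]
Let $B_N\subset A^{\otimes N}\otimes k(\bz)$ be the $R$-algebra generated by the entries of the vectors $\xi_j$.
These entries are nilpotent and homogeneous of degree $-j$ in $\bz$, and $B_N\supset A^{\otimes N}$.
So $B_N$ is a finitely generated graded $R$-module of rank $m^N$.
Since $\xi_j$ does not depend on $N$, we have $B_N\subset B_{N+1}$.
Define a homomorphism $\pi\colon k[\bx^{(\le h)}]\to B_N$ by $\pi(\bx^{(j)})=j!\,\xi_j$.

\begin{lemma}\label{lem:localB}
Let $\fp\subset R$ be a prime of height one. If $\fp=\langle z_a-z_b\rangle$, then
\[
(B_N)_\fp=\sum_{j\ge0}(z_a-z_b)^{-j}\,\fd_{ab}^j\otimes R_\fp,
\]
where $\fd_{ab}\subset A^{\otimes N}$ is generated by $\bx_{[a]}-\bx_{[b]}$. For all other $\fp$, we have $(B_N)_\fp=A^{\otimes N}\otimes R_\fp$.
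\end{lemma}

\begin{proof}
The only denominators in $\xi_j$ are the $z_a-z_b$, which gives the second claim.
As $B_N$ is generated by the coefficients of $\xi(t)$, it is symmetric in the nodes, so we may take $(a,b)=(1,2)$.
We have $\xi_1=(\bx_{[1]}-\bx_{[2]})/(z_1-z_2)$.
For $j\ge2$, the equation $\xi(z_{j+1})=\bx_{[j+1]}$ expresses $\xi_j$ over $R_\fp$ through $\bx_{[j+1]}$ and $\xi_0,\ldots,\xi_{j-1}$.
\end{proof}

\begin{proposition}\label{prop:B}
\begin{enumerate}
\item[]
\item We have $\mu_h\le m^N$. If equality holds, then $\pi$ maps every monomial basis of $k[\bx^{(\le h)}]$ modulo $I^{(\infty)}$ to an $R$-basis of $B_N$.
\item $I$ is geometric if and only if there are sets of monomials $\mathcal M_1\subset\mathcal M_2\subset\ldots$ such that $\pi(\mathcal M_N)$ is an $R$-basis of $B_N$ for every $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal J=k[\bx^{(\infty)}]/I^{(\infty)}$ and $\bx(t)=\sum_j\bx^{(j)}t^j/j!$.
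The ideal $I^{(\infty)}$ is generated by the coefficients of $f(\bx(t))$ for $f\in I$.
The $z_a-z_b$ are not zero divisors in $\mathcal J[\![\bz]\!]$, so $\bx_{[c]}\mapsto\bx(z_c)$ extends to a homomorphism $B_N\to\mathcal J[\![\bz]\!]$.
It sends $\xi_j$ to a divided difference of $\bx(t)$, whose constant term is $\bx^{(j)}/j!$.

Take monomials $M_1,\ldots,M_s\in k[\bx^{(\le h)}]$ that are independent in $\mathcal J$, and dual functionals on $\mathcal J$.
Applying these to coefficients gives an $R$-linear map $B_N\to k[\![\bz]\!]^s$ that sends the $\pi(M_i)$ to a $k[\![\bz]\!]$-basis.
Hence $s\le m^N$.
If $s=m^N$, a homogeneous element of $B_N$ is a combination of the $\pi(M_i)$ with homogeneous coefficients in $k(\bz)$.
The same map shows that these coefficients are power series, so they are polynomials.
This proves~(1) and the necessity in~(2).

Conversely, given the sets $\mathcal M_N$, the algebras $\bar B_N=B_N/\langle\bz\rangle$ have dimension $m^N$ and the maps $\bar B_N\to\bar B_{N+1}$ are injective.
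For $f\in I$, the polynomial $f(\xi(t))\in B_N[t]$ vanishes at all $z_c$, so it is divisible by $\prod_c(t-z_c)$.
Thus $t^N$ divides $f(\sum_{j<N}\xi_jt^j)$ over $\bar B_N$.
It follows that $\pi$ induces a homomorphism $\mathcal J\to\bigcup_N\bar B_N$.
The image of $k[\bx^{(\le h)}]$ is $\bar B_N$, so $\mu_h\ge m^N$.
\end{proof}

\subsection{Colorings and the dual space}

Let $I$ be monomial with staircase $S$, and give each $x_i^{(j)}$ the multidegree $e_i\in\ZZ^n$.
For a subset $P$ of a lattice, put
\[
\Pi_N(P,\bd):=\{(\alpha^1,\ldots,\alpha^N)\in P^N\mid \alpha^1+\ldots+\alpha^N=\bd\}.
\]
Fix $\bd\in\NN^n$ and a set $E=E_1\sqcup\ldots\sqcup E_n$ with $|E_i|=d_i$.
Let $G$ be the group of permutations of $E$ preserving each $E_i$.
The \emph{type} of $T\subset E$ is the vector $(|T\cap E_i|)_i$, and $T$ is \emph{forbidden} if its type is not in $S$.
A coloring of $E$ with $N$ colors is \emph{proper} if no color class is forbidden.
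The $G$-orbits of proper colorings correspond to the elements of $\Pi_N(S,\bd)$.

Let $K\subset k[\bt]=k[t_u\mid u\in E]$ be the homogeneous ideal of polynomials that vanish whenever the variables indexed by a forbidden set are all equal.
Let $\bar K$ be its image in $k[\bt]/\langle t_u^N\mid u\in E\rangle$.
Choose $N$ distinct elements of $k$ as colors, so that colorings become points of a grid.
Let $V$ be the space of functions on the grid supported on proper colorings, filtered by the least degree of a representing polynomial.

\begin{lemma}\label{lem:dual}
The contribution of multidegree $\bd$ to $\mu_h$ is $\dim\bar K^G$.
Moreover, $\bar K\subset\gr V$ and $\dim(\gr V)^G=|\Pi_N(S,\bd)|$.
\end{lemma}

\begin{proof}
The part of $k[\bx^{(\infty)}]$ of multidegree $\bd$ is graded by total order, with finite-dimensional pieces.
Its graded dual is identified with $k[\bt]^G$ by
\[
\lambda\mapsto F_\lambda:=\lambda\Bigl(\prod_i\prod_{u\in E_i}x_i(t_u)\Bigr).
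\]
In this multidegree, $I^{(\infty)}$ is spanned by the coefficients of the same product after the variables in a forbidden set have been made equal.
So $\lambda$ annihilates $I^{(\infty)}$ if and only if $F_\lambda\in K$.
It annihilates $k[\bx^{(\le h)}]$ if and only if $F_\lambda\in\langle t_u^N\rangle$.
Taking invariants is exact, and the first claim follows.

The associated graded of the ring of all functions on the grid is $k[\bt]/\langle t_u^N\rangle$, and elements of $K$ restrict to elements of $V$.
Hence $\bar K\subset\gr V$.
Finally, $\gr V\cong V$ as a $G$-module.
\end{proof}

\subsection{Lower bounds for towers}

\begin{proposition}\label{prop:tower}
If $S$ is a tower, then $\dim\bar K$ is at least the number of proper colorings.
\end{proposition}

\begin{proof}
Order $E$ so that $E_1<E_2<\ldots<E_n$, and fix a proper coloring $\chi$.
We process the elements in this order and assign to each $u$ a set $D_u$ of earlier elements.
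Call $T\subset E$ \emph{independent} if $T\cap D_u=\varnothing$ for all $u\in T$.
We will ensure that no independent set is forbidden.

We evaluate a function $\rho$ on $S$ at a set through its type.
The \emph{current value} of $\rho$ at a color is its value on the processed elements of that color.
Say that sets $C_1,\ldots,C_{\rho(0)}$ of processed elements \emph{control} $\rho$ if
\begin{itemize}
\item[(a)] $|C_s|$ is the number of colors at which the current value of $\rho$ is less than $s$;
\item[(b)] every independent set $T$ of processed elements misses at most $\rho(T)$ of the $C_s$.
\end{itemize}

Suppose that $E_1,\ldots,E_{j-1}$ have been processed, that no independent set is forbidden, and that $r_1,\ldots,r_{j-1}$ are controlled.
Later elements do not affect these functions, so they stay controlled.
Write $c_j=\varphi\circ\rho$ as in Definition~\ref{def:tower}.
Then $\rho$ is controlled by some sets $C_s$, because $1-\sum_{i\in C}\alpha_i$ is controlled by the single set $\bigcup_{i\in C}E_i$.

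Form a new list consisting of $\varphi(0)$ empty sets followed by $\varphi(s)-\varphi(s-1)$ copies of $C_s$ for $s=1,2,\ldots$.
This list controls $c_j$.
Indeed, for $\varphi(s-1)<s'\le\varphi(s)$, the conditions $\varphi\circ\rho<s'$ and $\rho<s$ are equivalent, which gives~(a).
If $T$ misses exactly the $C_s$ with $s\in M$, then by concavity and monotonicity it misses
\[
\varphi(0)+\sum_{s\in M}\bigl(\varphi(s)-\varphi(s-1)\bigr)\le\varphi(|M|)\le\varphi(\rho(T))
\]
members of the new list, which gives~(b).

Denote the new list by $C_1',C_2',\ldots$.
It also controls $r_j$, since no element of $E_j$ has been processed yet.
For the next $u\in E_j$, let $s$ be the current value of $r_j$ at $\chi(u)$. We have $s\ge1$ because $\chi$ is proper.
Put $D_u:=C_s'$, and then add $u$ to $C_s'$.
Condition~(a) is preserved because one current value drops from $s$ to $s-1$.
If $T\cup\{u\}$ is independent, then $T$ misses the old $C_s'$, so $r_j(T)\ge1$.
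Thus $T\cup\{u\}$ is not forbidden, and passing from $T$ to it lowers both sides of~(b) by one.
This completes the construction.

Just before processing $u\in E_j$, sort the colors by increasing current value of $r_j$, breaking ties in a fixed way.
Let $e_u$ be the number of colors preceding $\chi(u)$.
By~(a), $|D_u|\le e_u<N$. Put
\[
F_\chi:=\prod_{u\in E}\Bigl(t_u^{\,e_u-|D_u|}\prod_{v\in D_u}(t_u-t_v)\Bigr).
\]
A forbidden set is not independent, so $F_\chi\in K$.
In the lexicographic ordering with later variables larger, the leading monomial of $F_\chi$ is $\prod t_u^{e_u}$, which is nonzero modulo $\langle t_u^N\rangle$.
The exponents $e_u$ determine $\chi$ one element at a time.
Hence the $F_\chi$ are linearly independent in $\bar K$.
\end{proof}

\subsection{Algebras of power sums}

\begin{definition}
Let $\Pi$ be a finite set of $N$-tuples of lattice points with a common sum.
Let $W(\Pi)$ be the graded $R$-algebra of functions $\Pi\to R$ generated by the power sums $\sum_c\ell(\alpha^c)z_c^j$, where $j\ge0$ and $\ell$ is linear.
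We call $\Pi$ \emph{flat} if $W(\Pi)$ is a free $R$-module.
Flatness is preserved by affine isomorphisms of lattices.
\end{definition}

\begin{lemma}\label{lem:flat}
Let $I$ be monomial with staircase $S$.
\begin{enumerate}
\item If $\mu_h=m^N$, then every $\Pi_N(S,\bd)$ is flat.
\item If $\Pi_N^+(S,\bd):=\{\alpha\in\Pi_N(S,\bd)\mid\alpha^N\ne0\}$ is flat for all $N$ and $\bd$, then $I$ is geometric.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(t)=\prod_c(t-z_c)$.
By Lagrange's formula, $B_N$ is generated by the entries of the vectors $\sum_c\bx_{[c]}z_c^j/p'(z_c)$ for $j\ge0$.
Take a product of such entries of multidegree $\bd$, with exponents $j_u$ for $u\in E$.
Its coefficient at $\prod_c(\bx_{[c]}/p'(z_c))^{\alpha^c}$ is the sum of $\prod_uz_{\chi(u)}^{j_u}$ over the colorings $\chi$ in the orbit $\alpha$.
Dividing by the sizes of the orbits, we identify the part of $B_N$ of multidegree $\bd$ with the functions on $\Pi_N(S,\bd)$ obtained from $R[\bt]^G$ by setting $t_u=z_{\chi(u)}$.
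The invariants are generated by power sums, so this part is $W(\Pi_N(S,\bd))$.
Now~(1) follows from Proposition~\ref{prop:B}.

For~(2), assume by induction that $\pi(\mathcal M_{N-1})$ is a basis of $B_{N-1}$, starting from $B_0=k$.
Project $B_N$ onto the coordinates with $\alpha^N\ne0$.
The image is $\bigoplus_\bd W(\Pi_N^+(S,\bd))$, which is free.
The kernel is $B_N\cap(A^{\otimes(N-1)}\otimes1\otimes k(\bz))$.
By Lemma~\ref{lem:localB}, it has the same localizations in height one as its free submodule $B_{N-1}[z_N]$.
(At $\langle z_a-z_N\rangle$, multiply the $N$-th factor into the $a$-th. This fixes the kernel and annihilates $\fd_{aN}$.)
So the kernel is $B_{N-1}[z_N]$.
By the graded Nakayama lemma, $\mathcal M_{N-1}$ extends to a suitable $\mathcal M_N$, and Proposition~\ref{prop:B} applies.
\end{proof}

The next staircases are usually not towers.

\begin{proposition}\label{prop:lex}
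Let $\zeta\colon\{0,\ldots,r\}\to\NN$ be concave with $\zeta(j)\le j$.
Then the ideal with staircase $\{(a,b)\in\NN^2\mid a+b\le r,\ a\le\zeta(a+b)\}$ is geometric.
\end{proposition}

\begin{proof}
In the coordinates $(j,a)=(a+b,a)$, the staircase becomes $S'=\{0\le j\le r,\ 0\le a\le\zeta(j)\}$.
It suffices to show that each nonempty $\Pi_N^+(S',\bd)$ is flat.
Take $E=E_1\sqcup E_2$ as before, and let $u_0$ be the first element of $E_1$.
We consider only colorings with $\chi(u_0)=N$, and call them \emph{admissible} if all classes have types in $S'$.
Their orbits under the stabilizer $G'$ of $u_0$ form $\Pi_N^+(S',\bd)$.
Set $t_{u_0}=z_N$, and evaluate elements of $R[\bt]$ at colorings by $t_u=z_{\chi(u)}$.

Let $q=\max\zeta$ and $\eta(j)=\max_{i\ge j}\zeta(i)$.
Then $\eta$ is concave and nonincreasing, $\eta(j)=q$ for $j\le q$, and $\zeta(j)=\min(j,\eta(j))$.
Given an admissible $\chi$, process $E_1$ as in Proposition~\ref{prop:tower} for the tower $\{j\le r,\ a\le\eta(j)\}$, omitting the factor belonging to $u_0$.
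This gives disjoint sets $C_1,\ldots,C_r$ controlling $r-j$, and sets $C_1',\ldots,C_q'$ controlling $\eta(j)$.
For $s\le q$, let $Q_s(t)$ be the quotient in the division of $p(t)$ by $\prod_{v\in C_{r+1-s}}(t-t_v)$.
Its degree is the number of colors with $j<s$.
For $\rho=\zeta(j)-a$, we have:
\begin{itemize}
\item[(a$'$)] $\deg Q_s+|C_s'|$ is the number of colors at which the current value of $\rho$ is less than $s$;
\item[(b$'$)] at any coloring where the product built so far is nonzero, the processed part $T$ of the class of a color $c$ has $j\le r$, and there are at most $\rho(T)$ indices $s$ with $Q_s(z_c)\ne0$ and $T\cap C_s'=\varnothing$.
\end{itemize}
Here (a$'$) holds because $j<s$ and $\eta(j)<s$ exclude each other.
In~(b$'$), the elements of each $C_i$ have distinct colors, so $Q_s(z_c)\ne0$ means that $T$ meets $C_{r+1-s}$.
The number of indices is therefore at most $j$, and by~(b) it is at most $\eta(j)$.

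Now process $E_2$ as in Proposition~\ref{prop:tower}, with $\rho$ in place of $r_2$.
For $u$ use the factor $Q_s(t_u)\prod_{v\in C_s'}(t_u-t_v)$, multiplied by the power of $t_u$ that brings its degree to $e_u$.
The same argument as before preserves (a$'$) and~(b$'$), and in particular keeps $\rho(T)\ge0$.
We obtain homogeneous polynomials $F_\chi\in R[\bt]$ that vanish at all inadmissible colorings and have distinct leading terms $\prod_{u\ne u_0}t_u^{e_u}$ with $e_u<N$.

Hence the $F_\chi$ form part of a basis of $\mathcal C=R[\bt]/\langle p(t_u)\mid u\ne u_0\rangle$.
Their span $\mathcal V$ is a direct summand whose rank is the number of admissible colorings.
The pairing on $\mathcal C$ given by the coefficient of $\prod_{u\ne u_0} t_u^{N-1}$ in $fg$ is perfect, and by Lagrange's formula it equals
\[
\sum_\chi f(\chi)g(\chi)\Big/\prod_{u\ne u_0}p'(z_{\chi(u)}).
\]
So $\mathcal V^\perp$ consists of the elements vanishing at all admissible colorings, and $\mathcal C/\mathcal V^\perp\cong\mathcal V^*$ is free.
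Its direct summand of $G'$-invariants is $W(\Pi_N^+(S',\bd))$.
\end{proof}

\subsection{The diagonal weight in the plane}

\begin{proposition}\label{prop:wt}
For an ideal of concave type, $\wt(I)$ depends only on $\zeta$.
\end{proposition}

\begin{proof}
The dual of $A\otimes A$ is $L\otimes L$, a space of polynomials on $k^2\times k^2$.
After changing the sign of the second argument, a form $F$ of degree $d$ is annihilated by $\fd^i$ if and only if $\ord F>d-i$, where $\ord$ is the order of vanishing along the diagonal.
So $\wt(I)=\sum(\deg F-\ord F)$ for a homogeneous basis adapted to the filtration by $\ord$.
Such bases are those maximizing $\sum\ord F$.
We show that the maximum is
\[
\Omega:=\sum_{j,j'}\sum_{e=0}^{\min(\zeta(j),\zeta(j'))}\bigl(\zeta(j)+\zeta(j')-2e+1\bigr)\bigl(e+\varepsilon(j,j')\bigr),
\]
where $\varepsilon(j,j')=j'-j$ for $j\le j'$ and $\varepsilon(j,j')=j-j'-1$ for $j>j'$.

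Put $\delta=X\otimes Y-Y\otimes X$, and let $L_j^e$ be the space of forms of degree $j-e$ divisible by $g_j$.
The multiples of $\delta^e$ in $L_j\otimes L_{j'}$ form the space $\delta^e(L_j^e\otimes L_{j'}^e)$.
So $L_j\otimes L_{j'}$ has a basis of elements $\delta^e(f\otimes f')$, with $\zeta(j)+\zeta(j')-2e+1$ elements for each $e$ in the range above.

\emph{Lower bound.}
Let $q=j'-j>0$, and take nonzero $f\in L_j^e$ and $f'\in L_{j'}^e$.
Write $f'/f=\prod_l l^{n_l}$ as a product of powers of linear forms, up to a scalar.
We factor it as $\varphi_1\cdots\varphi_q$ by giving each $\varphi_s$ the power $\lfloor n_l/q\rfloor$ of each $l$ and dealing out the remaining factors cyclically, one $l$ after another.
Each $\varphi_s$ then has degree one.

We claim that $f\prod_{s\in T}\varphi_s\in L^e_{j+i}$ whenever $|T|=i$.
Fix $l$ and put $\kappa=\lfloor n_l/q\rfloor$.
Let $\nu,\nu',\gamma(i)$ be the multiplicities of $l$ in $f,f',g_{j+i}$.
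The multiplicity of $l$ in the product is at least $\nu+i\kappa$ and at least $\nu'-(q-i)(\kappa+1)$.
Suppose that $\gamma(i)$ exceeds both numbers.
Since $\gamma(0)\le\nu$, some increment of $\gamma$ before $i$ is at least $\kappa+1$, and by convexity so are all later ones.
Then $\gamma(q)>\nu'$, a contradiction. This proves the claim.

Consequently,
\[
\delta^e(f\otimes f)\prod_{s\le q}(1\otimes\varphi_s-\varphi_s\otimes1)
\quad\text{and}\quad
\delta^e(f\varphi_q\otimes f)\prod_{s<q}(\varphi_s\otimes1-1\otimes\varphi_s)
\]
belong to $L\otimes L$.
Their orders are at least $e+\varepsilon(j,j')$ and $e+\varepsilon(j',j)$.
They equal $\delta^e(f\otimes f')$ and $\delta^e(f'\otimes f)$ plus components with smaller $\varepsilon$.
Together with the elements for $j=j'$, they give a basis with $\sum\ord F\ge\Omega$.

\emph{Upper bound.}
For a form $F\in L\otimes L$ of degree $d$, let $\delta^e$ be the largest power of $\delta$ dividing $F$.
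Let $i$ be the order at $s=1$ of $(F/\delta^e)(sX,sY;X,Y)$.
Then $\ord F\le e+i$.
For fixed $e$, these restrictions span $\bigoplus_js^{j-e}V_j$, where $V_j=L_j^eL_{d-j}^e$.
By Definition~\ref{def:concave}, the spaces $V_j=V_{d-j}$ increase as $j$ approaches $d/2$.
So this sum splits into spaces spanned by $s^{j-e}g,\ldots,s^{d-j-e}g$ for linearly independent forms $g$.
The orders in such a space are $0,\ldots,d-2j$, which are exactly the values $\varepsilon(j'',d-j'')$ for $j\le j''\le d-j$.
Therefore $\sum(e+i)=\Omega$ for any basis adapted to the lexicographic filtration by $(e,i)$.
Any two filtrations have a common adapted basis, so the maximum is at most $\Omega$.
\end{proof}

\subsection{Truncations of order one}

In this subsection $N=2$.

\begin{proposition}\label{prop:notch}
If $1\le p\le a-2$ and $1\le q\le b-2$, then $\langle x^a,y^b,x^py^q\rangle$ has $\mu_1<m^2$.
\end{proposition}

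\begin{proof}
The staircase is the union of the boxes below $\alpha=(p-1,b-1)$ and $\beta=(a-1,q-1)$.
Put $\bd=\alpha+\beta$.
Two points of the same box cannot add up to $\bd$ or to $\bd-e_1$.
So $\Pi_2(S,\bd)=\{(\alpha,\beta),(\beta,\alpha)\}$, and the entries of the elements of $\Pi_2(S,\bd-e_1)$ are among $\alpha,\beta,\alpha-e_1,\beta-e_1$.
By Lemma~\ref{lem:dual}, it suffices to show that every $F\in K^G$ of degree less than $|E|$ vanishes on $\{0,1\}^E$.
Indeed, $\bar K^G$ then lies in the line spanned by $\prod t_u$.

For a polynomial $H$ in $s$ variables, let $\nu_H(\gamma)$ be $(-1)^{\gamma_1+\gamma_2}$ times the sum of its values at the $0/1$ points whose set of zeros has type $\gamma$.
If $\deg H+\deg f<s$, then $\sum_\gamma\nu_H(\gamma)f(\gamma)=0$.
In particular, $\nu_F(\alpha)+\nu_F(\beta)=0$.
Fix $u\in E_1$ and put
\[
H:=F|_{t_u=1}-F|_{t_u=0}-(\partial F/\partial t_u)|_{t_u=0}.
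\]
This polynomial has $|E|-1$ variables and degree at most $|E|-3$, and it lies in the ideal $K$ for $\bd-e_1$.
Taking for $f$ the affine function equal to $1$ at $\alpha,\beta$ and to $0$ at $\alpha-e_1,\beta-e_1$, we get $\nu_H(\alpha)+\nu_H(\beta)=0$.

Let $\gamma\in\{\alpha,\beta\}$, and consider a $0/1$ point whose set of zeros $T$ contains $u$ and has type $\gamma+e_1$.
As $T$ is forbidden, $F$ and $\sum_{v\in T}\partial F/\partial t_v$ vanish there.
The terms with $v\in E_2$ vanish, because $T\setminus\{v\}$ is still forbidden.
The terms with $v\in E_1$ are equal to each other, so they vanish as well.
Thus only the first term of $H$ contributes to $\nu_H(\gamma)$, and
\[
\nu_H(\gamma)=(1-\gamma_1/d_1)\,\nu_F(\gamma).
\]
Since $\alpha_1\ne\beta_1$, the two linear relations force $\nu_F=0$.
By $G$-invariance, $F$ vanishes on $\{0,1\}^E$.
\end{proof}

The products used in the next proof are modeled on the cluster monomials of the Markov cluster algebra.

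\begin{lemma}\label{lem:binomials}
Let $Q\subset\ZZ^2$ be finite, convex, and invariant under $\beta\mapsto\bd-\beta$.
Every Laurent polynomial supported on $Q$ and vanishing to order at least $l$ at $(1,1)$ is a linear combination of products $U^\beta\prod_{s=1}^l(1-U^{v_s})$, with all $v_s\ne0$, whose Newton polygons lie in $\conv Q$.
\end{lemma}

\begin{proof}
We may assume $l\ge1$.
Replace $U^\beta$ by $U^{2\beta-\bd}$, and put $a_v=U^v-U^{-v}$ and $\theta_v=U^v+U^{-v}$.
Split the polynomial into its even and odd parts under $U\mapsto U^{-1}$.
An even part has even order, and an odd part has odd order.
A product with $l+1$ binomials is a difference of two products with $l$ binomials.
So, after raising $l$ if necessary, we may assume that our polynomial $g$ has parity $(-1)^l$.
It suffices to expand $g$ in products $a_{v_1}\cdots a_{v_l}$ whose Newton polygons lie in that of $g$.
Each product is supported on one coset of $2\ZZ^2$, and those on the wrong cosets can be dropped.

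The polynomial $g$ is a combination of the $U^\gamma a_{e_1}^ia_{e_2}^{l-i}$.
Symmetrizing and using $\theta_\gamma a_v=a_{v+\gamma}+a_{v-\gamma}$, we see that it is a combination of products $a_{v_1}\cdots a_{v_l}$.
If $|\det(u,v)|\ge2$, the parallelogram with vertices $\pm u\pm v$ contains a further point $\gamma\equiv u+v\pmod2$. Then
\[
a_ua_v=(\theta_{u+v}-\theta_\gamma)+(\theta_\gamma-\theta_{u-v})
\]
is a sum of two products of the form $a_{u'}a_{v'}$ with strictly smaller Newton polygons.
Repeating this, we reach products in which $|\det(v_s,v_{s'})|\le1$ for all $s,s'$.
If all $v_s$ are multiples of a primitive vector $v$, the product is a combination of the $a_v^{l-1}a_{rv}$ with $r\ge1$.
Otherwise all $v_s$ are primitive and have two or three directions.
We call products of these last two kinds \emph{reduced}.

Let $\lambda$ be a real linear form with no zeros on $\ZZ^2\setminus\{0\}$.
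Choose signs so that $\lambda(v_s)>0$. The $\lambda$-leading exponent of a product is then $\sum v_s$.
For a reduced product, $\frac1l\sum v_s$ lies in the relative interior of a \emph{cell} in the half-plane $\lambda>0$.
Here a cell is a primitive vector $v$, a ray $[1,\infty)v$, a segment $[u,v]$, or a triangle with vertices $u,v,u+v$, where $(u,v)$ is a basis of $\ZZ^2$.
The cell and the point determine the product up to sign.

The relative interiors of distinct cells are disjoint.
A primitive vector inside the cone of a basis $(u,v)$ has coordinate sum at least two in this basis, so its ray misses $[u,v]$.
If two distinct open segments $(u,v)$ and $(u',v')$ meet, we may assume that $u'$ has positive coordinates in the basis $(u,v)$.
Since $\det(u',v')=\pm1$ and $\lambda(v')>0$, the coordinates of $v'$ are nonnegative.
The coordinate sum then exceeds one on the open segment $(u',v')$, a contradiction.
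So the rays and segments form a plane graph. The triangles contain no further lattice points, so they are faces of this graph.

Thus distinct reduced products have distinct $\lambda$-leading exponents, and the largest one in an expansion of $g$ cannot cancel.
This holds for a dense set of $\lambda$, so the Newton polygon of $g$ contains that of every product in the expansion.
\end{proof}

\begin{proposition}\label{prop:orderone}
If $S\subset\ZZ^2$ is convex, then $\mu_1=m^2$.
\end{proposition}

\begin{proof}
Use the colors $\pm1$. For $F\in k[\bt]$, put
\[
g_F:=\sum_{\sigma\in\{\pm1\}^E}F(\sigma)\Bigl(\prod_u\sigma_u\Bigr)U^{\text{type of }\sigma^{-1}(1)}.
\]
This expression does not change when $F$ is averaged over $G$, and it identifies $V^G$ with the Laurent polynomials supported on $Q=S\cap(\bd-S)$.
If $\deg F\le|E|-l$, then $g_F$ has order at least $l$ at $(1,1)$.
It therefore suffices to write each product of Lemma~\ref{lem:binomials} as $g_F$ with $F\in K$ and $\deg F\le|E|-l$, since this gives $\bar K^G=(\gr V)^G$.

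For any $\beta,\beta'\in\NN^2$, there is a forest with a bipartition of types $\beta,\beta'$ in which the type of every independent set is coordinatewise at most some point of the segment $[\beta,\beta']$.
To build it, first match elements of the same $E_i$ across the two sides as long as possible.
If one side is exhausted, leave the other elements isolated.
Otherwise the remaining elements have types $(p,0)$ and $(0,q)$.
Represent them by the partitions of $[0,1)$ into $p$ and into $q$ equal half-open intervals, and join intervals that overlap.
This graph is a forest, and an independent set of type $(i,j)$ in it satisfies $i/p+j/q\le1$.

Let $\sigma$ be the bipartition, and choose a root in each of the $c$ components.
Multiply the product of $t_u-t_v$ over the edges by
\[
\prod_{\text{roots}}(1+\sigma_ut_u)\qquad\text{or by}\qquad\prod_{\text{roots}}(1+\sigma_ut_u)-(-1)^c\prod_{\text{roots}}(1-\sigma_ut_u).
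\]
The first polynomial has degree equal to the number of vertices and yields a nonzero multiple of $U^\beta$.
For $\beta\ne\beta'$, the second has smaller degree and yields a nonzero multiple of $U^\beta-U^{\beta'}$.

Up to sign, a product from Lemma~\ref{lem:binomials} is $U^\gamma\prod_s(U^{v_s^+}-U^{v_s^-})$, where $v_s^\pm$ are the positive and negative parts of $v_s$.
Since its Newton polygon lies in $\conv Q$, both $\gamma$ and $\gamma'=\bd-\gamma-\sum(v_s^++v_s^-)$ are nonnegative.
Split $E$ into blocks.
Let $F$ be the product of the first polynomial for $(\gamma,\gamma')$ and the second polynomials for the pairs $(v_s^+,v_s^-)$.
Then $\deg F\le|E|-l$, and $g_F$ is a nonzero multiple of the given product.
The type of an independent set in the union of the forests is bounded by a point of $[\gamma,\gamma']+\sum[v_s^+,v_s^-]$.
This polygon is the convex hull of the Newton polygon and its reflection, so it lies in $\conv S$.
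As $S$ is a convex staircase, the type belongs to $S$. Hence $F\in K$.
\end{proof}

\subsection{Failure at order four}

Here all sets $\Pi$ consist of tuples of points of a plane lattice and are invariant under permutations of the entries.
An \emph{$(a,b)$-slice} of $\Pi$ is obtained by fixing all entries except $\alpha^a$ and $\alpha^b$.
We identify it with the set of its values of $\alpha^a$.
Let $\Pol_j$ denote the polynomial functions of degree at most $j$ on the plane.

\begin{lemma}\label{lem:localW}
For $\fp=\langle z_a-z_b\rangle$, the localization $W(\Pi)_\fp$ consists of the functions whose restriction to every $(a,b)$-slice lies in $\sum_j(z_a-z_b)^j\Pol_j\otimes R_\fp$.
At any other prime of height one, it consists of all functions $\Pi\to R_\fp$.
\end{lemma}

\begin{proof}
The localization is generated by the sums $\sum_c\ell(\alpha^c)f(z_c)$ with $f\in R_\fp[t]$.
By interpolation, in the first case it is generated by the $\ell(\alpha^c)$ with $c\ne a,b$ and the $(z_a-z_b)\ell(\alpha^a)$.
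In the second case it is generated by all the $\ell(\alpha^c)$.
\end{proof}

Let $\Pi$ consist of $(N+1)$-tuples indexed by $0,\ldots,N$, and let $\omega$ be a point that occurs at most once in each tuple.
Let $\Pi'$ be the set of tuples not containing $\omega$, and put $D=\{\alpha\mid(\omega,\alpha)\in\Pi\}$.
For $\alpha\in D$, let $\sigma_i(\alpha)$ be the least degree of a polynomial that is nonzero at $\omega$ and vanishes on the rest of the $(0,i)$-slice through $(\omega,\alpha)$.
Put $\sigma=\sigma_1+\ldots+\sigma_N$.

\begin{lemma}\label{lem:far}
Suppose that $\Pi$ and $\Pi'$ are flat.
Let $D_1\subset D$ be an invariant subset such that $\sigma(\alpha)>\sigma(\beta)+N^2|D|$ for all $\alpha\in D_1$ and $\beta\in D\setminus D_1$.
Then $D_1$ is flat.
\end{lemma}

\begin{proof}
The kernel $\mathcal K$ of the surjection $W(\Pi)\to W(\Pi')$ is graded and free.
Let $f\in\mathcal K$, and expand its restriction to the $(0,i)$-slice through $(\omega,\alpha)$ in powers of $z_0-z_i$.
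By Lemma~\ref{lem:localW}, the $j$-th coefficient lies in $\Pol_j\otimes k(z_1,\ldots,z_N)$. It vanishes outside $\{\omega,\alpha^i\}$.
If it is nonzero at $\omega$, then multiplying by an affine function gives $j+1\ge\sigma_i(\alpha)$.
So a homogeneous $f$ with $f(\omega,\alpha)\ne0$ has degree at least $\sigma(\alpha)-N$.

On the other hand, consider the function supported at the single tuple $(\omega,\beta)$ with value
\[
\prod_{i=1}^N(z_0-z_i)^{\sigma_i(\beta)}\prod_{1\le a<b\le N}(z_a-z_b)^{|D|}.
\]
It lies in all the localizations of Lemma~\ref{lem:localW}. Since $W(\Pi)$ is free, it lies in $\mathcal K$.
By symmetry, both statements hold with $\omega$ in any position.

Let $\theta=\max_{D\setminus D_1}\sigma+\binom N2|D|$, with $\theta=-\infty$ if $D_1=D$.
Let $\mathcal K_0$ be spanned by the elements of degree at most $\theta$ in a homogeneous basis of $\mathcal K$.
It vanishes on the permutations of the tuples in $\{\omega\}\times D_1$.
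It also contains a nonzero multiple of the indicator of every other tuple containing $\omega$.
As $\mathcal K/\mathcal K_0$ has no torsion, $\mathcal K_0$ is exactly the kernel of restriction to those permutations.
So the image $\mathcal K/\mathcal K_0$ of this restriction is free.

Localize at the point $(z_0,\ldots,z_N)=(1,0,\ldots,0)$.
By interpolation, the localized $W(\Pi)$ contains all $\ell(\alpha^0)$, and hence the indicator of the condition $\alpha^0=\omega$.
This idempotent lies in the localized $\mathcal K$.
It cuts out a direct summand of the localized $\mathcal K/\mathcal K_0$, namely the localization of $W(D_1)[z_0]$.
This summand is free, so the graded module $W(D_1)$ is free.
\end{proof}

Next we arrange a large gap in $\sigma$.
Let $(v,w)$ be a basis of the lattice, and write points as $\tau v+\ell w$.
Let $P$ be convex with $0\in P$ and $P-v\subset P$. Put
\[
P[J,M]:=P\cap\{\tau+M\ge0,\ \tau+M+J\ell\ge0\},\qquad\omega:=-Mv .
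\]
The two inequalities define a cone with apex $\omega$ and directions $w$ and $Jv-w$.
So $P[J,M]$ and $P[J,M]\setminus\{\omega\}$ are both convex.

\begin{lemma}\label{lem:cut}
Let $\alpha\in P$ have coordinates $|\tau|,|\ell|\le B$, where $J\ge B\ge2$ and $M\ge 2JB$.
Put $u=Jv-w$ if $\ell<0$ and $u=Bv+w$ otherwise, and write $\alpha=\omega+av+|\ell|u$.
Then the grid $\{\omega+iv+ju\mid0\le i\le a,\ 0\le j\le|\ell|\}$ is contained in
\[
Q:=P[J,M]\cap(\omega+\alpha-P[J,M]).
\]
On any set between the grid and $Q$, the least degree of a polynomial that is nonzero only at $\omega$ is $M-J\ell_-+O(1)$, with the error bounded in terms of $B$ alone.
\end{lemma}

\begin{proof}
We have $a\ge0$, and the grid lies in the cone.
Its corners $\omega$, $\alpha$, and $\alpha-av$ lie in $P$.
If $\ell\ne0$, the fourth corner is a nonpositive multiple of $v$, so it also lies in $P$.
The grid is symmetric about $(\omega+\alpha)/2$, so it lies in $Q$.

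By taking finite differences, a polynomial that is nonzero only at a corner of the grid has degree at least $a+|\ell|$.
This equals $M+\tau+(J-1)\ell$ for $\ell<0$, and $M+\tau-(B-1)\ell$ for $\ell\ge0$.

Let $f$ be the affine function $M+\tau+(J-1)\ell$ in the first case and $M+\tau+\ell$ in the second.
It vanishes at $\omega$ and is positive on the rest of the cone.
So it takes values in $\{1,\ldots,f(\alpha)\}$ on $Q\setminus\{\omega\}$, and $\prod_{i=1}^{f(\alpha)}(f-i)$ gives the upper bound.
\end{proof}

\begin{proposition}\label{prop:counter}
Some convex plane staircase has $\mu_4<m^5$.
\end{proposition}

\begin{proof}
Suppose not. We work in the lattice $\Lambda=\{(X,Y)\in\ZZ^2\mid X\equiv Y\bmod 3\}$, which has the basis $b_1=(-2,1)$, $b_2=(-3,3)$.
Let
\[
P_0:=\{(X,Y)\in\Lambda\mid X\le3,\ X+Y\le3\}.
\]
All the sets $\Pi_N(P_0,\bd)$ are finite.
The form $2X+Y$ is bounded above on $P_0$ and positive on $(3,0)$ and $(0,3)$.
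Therefore, if $v$ is one of these two vectors and $M$ is large, $\omega=-Mv$ occurs at most once in each element of $\Pi_{N+1}(P_0,\omega+\bd)$.

\emph{Step 1. If $P\subset P_0$ is convex and stable under adding $b_1$ and $b_2$, then every $\Pi_5(P,\bd)$ is flat.}
In the basis $(-b_1,-b_2)$, intersect $P$ with a box containing all entries of the tuples, and move the lower corner of the box to the origin.
The result is a convex staircase, and Lemma~\ref{lem:flat} applies.

\emph{Step 2. If in addition $P$ contains $0$ and is stable under adding $(-3,0)$, then
\[
\Pi_4(P,\bd;c):=\Bigl\{\alpha\in\Pi_4(P,\bd)\Bigm|\sum_iY(\alpha^i)_-\le c\Bigr\}
\]
is flat for all $\bd$ and $c$.}
Take $v=(3,0)$ and $w=b_1$, so that $\ell=Y$ and $b_2=v+3w$.
Step~1 applies to $P[J,M]$ and to $P[J,M]\setminus\{\omega\}$.
So $\Pi=\Pi_5(P[J,M],\omega+\bd)$ and $\Pi'$ are flat.
For $M\gg J$ we have $D=\Pi_4(P,\bd)$, which does not depend on $J$ or $M$.
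Lemma~\ref{lem:cut} gives
\[
\sigma(\alpha)=4M-J\sum_iY(\alpha^i)_-+O(1).
\]
For large $J$, Lemma~\ref{lem:far} applies to $D_1=\Pi_4(P,\bd;c)$.

\emph{Step 3. The triples with sum $(3,3)$ in the triangle $P_0\cap\{X,Y\ge0\}$ form a flat set.}
Now take $v=(0,3)$ and $w=(-1,-1)$, so that $\ell=-X$. Put $P=P_0[J,M]$ with new $M\gg J\gg0$.
We have $b_1=v+2w$, $b_2=2v+3w$, and $(-3,0)=v+3w$.
So Step~2 applies to $P$ and to $P\setminus\{\omega\}$.
Hence $\Pi=\Pi_4(P,\omega+(3,3);3M)$ and $\Pi'$ are flat.

Since $Y(\omega)=-3M$, the set $D$ consists of the triples in $P_0\cap\{Y\ge0\}$ with sum $(3,3)$.
The grids of Lemma~\ref{lem:cut} lie in the slices of $\Pi$.
Indeed, two opposite points of a grid each have $Y\ge-3M$, and so does their sum, so their values of $Y_-$ add up to at most $3M$.
As $\sum_iX(\alpha^i)=3$, we get
\[
\sigma(\alpha)=3M-3J-J\sum_iX(\alpha^i)_-+O(1).
\]
By Lemma~\ref{lem:far}, the set $D_1$ of triples in $D$ with all $X\ge0$ is flat.

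\emph{Step 4. This set is not flat.}
It consists of the six permutations of $\bigl((0,0),(3,0),(0,3)\bigr)$ and the triple $\bigl((1,1),(1,1),(1,1)\bigr)$.
Every slice through the last triple is a single point.
By Lemma~\ref{lem:localW} and flatness, the indicator of this triple would belong to $W(D_1)$.
But the elements of degree zero in $W(D_1)$ are constants, a contradiction.
\end{proof}

\subsection{Putting everything together: proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Lemma~\ref{lem:dual} and Proposition~\ref{prop:tower}, we have $\bar K=\gr V$ in every multidegree.
Hence $\mu_h=\sum_\bd|\Pi_N(S,\bd)|=m^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
There is a quotient of $k[\tau][\bx]$ that is free over $k[\tau]$, has fiber $k[\bx]/I_0$ at $\tau=0$, and has all other fibers obtained from $A$ by rescaling the variables \cite[Section~15.8]{Eis}.
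Take the sets $\mathcal M_N$ given by Proposition~\ref{prop:B} for $I_0$.
The set $\mathcal M_1$ consists of the standard monomials, so it is a basis of $A$.

For $N\ge2$, put $\Delta=\prod_{a<b}(z_a-z_b)$ and $e=m^{N-2}\wt(I_0)$.
Let $f(\tau,\bz)\in k[\tau][\bz,\Delta^{-1}]$ be the determinant of $\pi(\mathcal M_N)$ in a $k[\tau]$-basis of the $N$-th tensor power of the family.
It is homogeneous in $\bz$.
By Lemma~\ref{lem:localB}, $f(0,\bz)\Delta^e$ is a nonzero constant, so $f\Delta^e$ has degree zero.
By the same lemma, for $\tau\ne0$ the pole of $f$ along $z_a=z_b$ has order at most $m^{N-2}\wt(I)\le e$.
Thus $f\Delta^e$ is a nonzero polynomial in $\tau$ alone.

Choose $\tau\ne0$ that is not a root of this polynomial.
Then all the pole orders attain their bounds, so $\pi(\mathcal M_N)$ is a basis of every localization of $B_N$ in height one.
Hence it is a basis of $B_N$.
Rescaling the variables only multiplies monomials by constants, so the same holds for $I$ itself.
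Proposition~\ref{prop:B} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmonomial}]
(1) Choose coordinates in which $X$ divides no $g_j$.
For $0\le a\le\zeta(j)$, the monomials $x^ay^{j-a}$ pair triangularly with the basis $g_jX^aY^{\zeta(j)-a}$ of $L_j$.
So they are the standard monomials for the lexicographic ordering with $x>y$.
The initial ideal $I_0$ is geometric by Proposition~\ref{prop:lex}.
It is of concave type with the forms $Y^{j-\zeta(j)}$, so $\wt(I)=\wt(I_0)$ by Proposition~\ref{prop:wt}.
Now apply Theorem~\ref{thm:deform} and Example~\ref{ex:power}.

(2) The case $\mathfrak m^2=0$ is a tower.
Otherwise $A$ can be graded with Hilbert function $(1,n,1)$, and we choose a basis of $A_1$ with $x_n^2\ne0$.
The standard monomials for the lexicographic ordering with $x_n$ smallest are $1,x_1,\ldots,x_n,x_n^2$.
They form a tower, with $c_j=1-\sum_{i<j}\alpha_i$ for $j<n$ and $c_n=2(1-\sum_{i<n}\alpha_i)$.

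It remains to see that $\wt$ is the same for all algebras with this Hilbert function.
For $x\in A_1$, put $\delta x=x\otimes1-1\otimes x$.
The Hilbert function of $\fd$ is determined by that of $A$.
In degree two, $\fd^2$ is spanned by the $(\delta x)^2$ and has dimension $\binom{n+1}2$.
In degree three, $\fd^3$ is spanned by the $(\delta x)^3=3(x\otimes x^2-x^2\otimes x)$ and has dimension $n$.
These elements and the $(\delta x)^2(x\otimes1)=x\otimes x^2-2x^2\otimes x$ show that $\fd^2$ contains everything of degree three.
Finally, $(\delta x_n)^4\ne0$ spans degree four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
(1) If $p=a-1$, the column heights $b,\ldots,b,q$ are concave, and Theorem~\ref{thm:tower} applies.
The case $q=b-1$ is symmetric. The remaining cases are Proposition~\ref{prop:notch}.

(2) Chordal graphs give towers by Example~\ref{ex:towers}.
Otherwise $\Gamma$ has an induced even cycle of length at least four. Let $\bd$ be its indicator vector, and take $N=2$.
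The ideal $K$ is generated by the product of $t_u-t_v$ over the edges of the cycle, which has degree $|E|$.
So $\dim\bar K\le1<2=|\Pi_2(S,\bd)|$, and Lemma~\ref{lem:dual} gives $\mu_1<m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Combine Propositions~\ref{prop:orderone} and~\ref{prop:counter}.
\end{proof}

\section{Earlier experiments and open questions}\label{sec:open}

\subsection{The computed examples}

Twelve of the thirteen ideals in \cite[Tables~1 and~2]{AP1} have the form $\langle x^a,y^b,x^py^q\rangle$, and Theorem~\ref{thm:iff} divides them exactly as the two tables do.
The remaining ideal, $\langle x^2,y^2,xz,yz,z^2-xy\rangle$, falls under Theorem~\ref{thm:nonmonomial}.
So the pattern in Table~1 of~\cite{AP1}, whose entries were obtained there as upper bounds for $h\le3$, is exact for every $h$.

\subsection{Open questions}

We do not obtain a description of all geometric fat points, even among plane monomial ideals.
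Theorem~\ref{thm:convex} shows that convexity is not sufficient, but we do not know whether it is necessary.

\begin{question}
Is the staircase of every geometric monomial ideal convex?
\end{question}

The proof of Proposition~\ref{prop:counter} shows that at least one of four large staircases fails at order four. It does not say which.

\begin{question}
What is the smallest convex plane staircase that is not geometric? Can a convex plane staircase fail at order two or three?
\end{question}

\begin{thebibliography}{99}

\bibitem{AP1} R.~Ait El Manssour and G.~Pogudin, \emph{Multiplicity structure of the arc space of a fat point}, Algebra Number Theory \textbf{18} (2024), no.~5. arXiv:2111.10446.

\bibitem{AP2} R.~Ait El Manssour and G.~Pogudin, \emph{Wronskians form the inverse system of the arcs of a double point}, J. Algebraic Combin. \textbf{62} (2025), article 53. arXiv:2405.08964.

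\bibitem{AT} N.~Alon and M.~Tarsi, \emph{Colorings and orientations of graphs}, Combinatorica \textbf{12} (1992), 125--134.

\bibitem{BCES} A.~Brookner, D.~Corwin, P.~Etingof, and S.~Sam, \emph{On Cohen--Macaulayness of $S_n$-invariant subspace arrangements}, Int. Math. Res. Not. (2016).

\bibitem{DF} I.~Dumanski and E.~Feigin, \emph{Reduced arc schemes for Veronese embeddings and global Demazure modules}, arXiv:1912.07988.

\bibitem{DFMM} I.~Dumanski, E.~Feigin, I.~Makedonskyi, and I.~Makhlin, \emph{On reduced arc spaces of toric varieties}, arXiv:2208.10432.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{FF} B.~Feigin and E.~Feigin, \emph{$Q$-characters of the tensor products in $\mathfrak{sl}_2$-case}, Mosc. Math. J. \textbf{2} (2002), 567--588.

\bibitem{FJKLM} B.~Feigin, M.~Jimbo, R.~Kedem, S.~Loktev, and T.~Miwa, \emph{Spaces of coinvariants and fusion product~II}, arXiv:math/0208156.

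\bibitem{FL} B.~Feigin and S.~Loktev, \emph{On generalized Kostka polynomials and quantum Verlinde rule}, arXiv:math/9812093.

\bibitem{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{FRR} B.~Felszeghy, B.~R\'ath, and L.~R\'onyai, \emph{The lex game and some applications}, J. Symbolic Comput. \textbf{41} (2006), 663--681.

\end{thebibliography}

\end{document}
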